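# Bilinear embedding and functional calculus on irregular domains without $p$-ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a second-order elliptic system in divergence form on an arbitrary open set $\Omega\subseteq\mathbb R^d$, with complex measurable coefficients, possibly unbounded lower-order terms, and mixed boundary conditions. We prove the dimension-free bilinear embedding for every $p$ interior to the interval on which $e^{-tL}$ is $L^p$-contractive. No pointwise ellipticity condition is assumed, and a tensor-power argument shows that only the endpoints could be added. We also prove that $L$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$, and hence maximal regularity, for every $p$ interior to the interval on which $e^{-tL}$ is merely uniformly $L^p$-bounded. This range is also optimal up to its endpoints. Both results extend theorems of Carbonaro–Dragičević, Poggio and Morelato–Poggio. The second also removes the geometric hypotheses from the extrapolation theorems of Egert and Bechtel.

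## 1. Introduction

Fix a nonempty open set $\Omega\subseteq\mathbb R^d$, an integer $m\ge1$, a nonnegative function $U\in L^1_{\rm loc}(\Omega)$, and a closed space $\mathscr V$ with $H^1_0(\Omega)\subseteq\mathscr V\subseteq H^1(\Omega)$. Put
$$
\mathcal D=\{u\in\mathscr V:U^{1/2}u\in L^2(\Omega)\},\qquad Du=(\nabla u,U^{1/2}u).
$$
Let $\mathbf A$ be a measurable complex matrix function of size $m(d+1)$, and consider the form
$$
\mathfrak a(u,v)=\int_\Omega\langle\mathbf A\,Du,Dv\rangle,\qquad u,v\in\mathcal D^m .
$$
We assume that, for some $\lambda,\Lambda>0$,
$$
\|\mathbf A\|_\infty\le\Lambda,\qquad \operatorname{Re}\mathfrak a(u,u)\ge\lambda\|Du\|_2^2\quad(u\in\mathcal D^m).\tag{1.1}
$$
The lower bound is required only in this integrated sense. The form is densely defined, closed and sectorial. Its operator $L$ on $L^2(\Omega;\mathbb C^m)$ generates a semigroup $T_t=e^{-tL}$, which is analytic and contractive in a sector depending only on $\lambda/\Lambda$. The adjoint $L^*$ corresponds to $\mathbf A^*$.

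Writing $\mathbf A$ in blocks gives, for $m=1$,
$$
Lu=-\operatorname{div}(A\nabla u)+\langle\nabla u,b\rangle-\operatorname{div}(uc)+Vu,\qquad |b|^2+|c|^2+|V|\lesssim U.
$$
The coefficients $b,c,V$ may be complex and unbounded.

### 1.1. Boundary conditions

Write $\mathscr V\lhd\mathscr W$ if $\Phi(u,v)\in\mathscr V$ for all $u\in\mathscr V^N$, $v\in\mathscr W^{N'}$ and all Lipschitz maps $\Phi:\mathbb C^N\times\mathbb C^{N'}\to\mathbb C$ with $\Phi(0,\cdot)=0$. We call $\mathscr V$ *admissible* if $\mathscr V\lhd\mathscr V$. We call $\mathscr V$ and $\mathscr W$ *compatible* if $\mathscr V\lhd\mathscr W$ and $\mathscr W\lhd\mathscr V$.

For closed $\Gamma\subseteq\partial\Omega$, the following spaces are admissible:

- (a) $H^1_0(\Omega)$;
- (b) $H^1(\Omega)$;
- (c) the closure of $\{u\in H^1(\Omega):\operatorname{dist}(\operatorname{supp}u,\Gamma)>0\}$;
- (d) the closure $H^1_\Gamma(\Omega)$ of $C_c^\infty(\mathbb R^d\setminus\Gamma)|_\Omega$.

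Two of them are compatible if both are of types (a)–(c), or both are of types (a), (d); see Lemma 4. These are the pairs allowed by Assumption BE of [MP, P2]. Section 4.4 shows that compatibility cannot be omitted.

### 1.2. Standard assumptions and notation

We say that $L$ satisfies the *standard assumptions* if it is defined as above and $\mathscr V$ is admissible. When a second operator $M$ is present, it has its own $m$, $U$, $\mathbf A$ and its own space $\mathscr W$. We use common constants $\lambda,\Lambda$ and write $D_L,D_M$ for the two gradients.

Throughout, $q=p/(p-1)$. Norms on $\mathbb C^m$ are Euclidean. Operator norms are computed on the intersection with $L^2$. We write $\iint$ for integration over $(0,\infty)\times\Omega$, and set
$$
\mathbf S_\vartheta=\{\zeta\ne0:|\arg\zeta|<\vartheta\},\qquad R_z=(I+zL)^{-1}.
$$

### 1.3. Semigroup properties on $L^p$

Our hypotheses are phrased through two intervals containing $2$:
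$$
\mathcal C(L)=\Big\{p\in(1,\infty):\sup_{t>0}\|T_t\|_{p\to p}\le1\Big\},\qquad
\mathcal J(L)=\Big\{p\in(1,\infty):\sup_{t>0}\|T_t\|_{p\to p}<\infty\Big\}.
$$
For $p\in\operatorname{int}\mathcal J(L)$, Stein interpolation shows that $(T_t)$ extends to a bounded analytic $C_0$-semigroup on $L^p$; see [Ou, Chapter 3]. We denote its generator by $-L_p$, and the sectoriality angle of $L_p$ by $\omega(L_p)<\pi/2$.

### 1.4. Bilinear embedding

Dragičević and Volberg [DV] proved a dimension-free bilinear embedding for real coefficients. Carbonaro and Dragičević [CD2, CD3, CD4] treated complex matrices under a pointwise condition called $p$-ellipticity. Poggio added first-order terms in [P1, Theorem 3] and negative potentials in [P2]. Morelato and Poggio [MP] combined the two. Each step introduced a new pointwise condition on the coefficients, and each condition implies $L^p$-contractivity. Our first result is that contractivity is all that is needed.

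**Theorem 1.** *Let $L$ and $M$ satisfy the standard assumptions, with $\mathscr V$ and $\mathscr W$ compatible. If $p\in\operatorname{int}\mathcal C(L)$ and $q\in\operatorname{int}\mathcal C(M)$, then*
$$
\int_0^\infty\!\!\int_\Omega|D_Le^{-tL}f|\,|D_Me^{-tM}g|\,dx\,dt\le C\|f\|_p\|g\|_q\tag{1.2}
$$
*for all $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$.*

*If $p$ lies strictly between $2$ and $r_1\in\mathcal C(L)$, and $q$ lies strictly between $2$ and $r_2\in\mathcal C(M)$, then $C$ depends only on $p,r_1,r_2,\lambda,\Lambda$.*

To see that this contains the embeddings of [P1] and [MP] for the pairs of spaces in Section 1.1, take $U=|V|$. In those papers $|b|,|c|\lesssim V_+^{1/2}$, and both $\operatorname{Re}\mathfrak a(u,u)$ and $\|Du\|_2^2$ are comparable to $\int|\nabla u|^2+V_+|u|^2$. Thus (1.1) holds.

Their conditions consist of inequalities $\Gamma_s(x,\xi)\ge\mu(|\xi|^2+V_+(x))$ for $s=p,q$. The left side changes by $O(|s-s'|)(|\xi|^2+V_+)$ when $s$ is replaced by a nearby $s'$. The conditions therefore persist near $p$. The contractivity theorems of those papers then give $p,q\in\operatorname{int}\mathcal C(L)$.

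Theorem 1 also covers systems, singular coefficients and cancellations that no pointwise condition detects. For example, let $d\ge3$ and $L=-\Delta+b\cdot\nabla$ with Dirichlet conditions. Suppose $b$ is real and divergence-free, and $|b|\le K/|x|$ with $K$ arbitrary. Hardy's inequality gives (1.1) with $U=|x|^{-2}$. Both $L$ and $L^*$ generate sub-Markovian semigroups, so (1.2) holds for the pair $(L,L^*)$ and all $p$. In [P1, MP], the condition $V=0$ forces $b=0$.

The hypothesis is sharp for each individual operator, in the following sense. For $m=1$, let $L^{(n)}$ be the operator on $\Omega^n$ whose semigroup is $T_t^{\otimes n}$. It satisfies the standard assumptions with the same $\lambda,\Lambda$; see Section 4.3.

**Proposition 2.** *Let $m=1$. Let $\mathcal B(L)$ be the set of $p\in(1,\infty)$ for which (1.2) holds for all pairs $(L^{(n)},L^{(n)*})$ with a constant independent of $n$. Then*
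$$
\operatorname{int}\mathcal C(L)\subseteq\mathcal B(L)\subseteq\mathcal C(L).
$$

For the sharpness of $p$-ellipticity over a class of operators, compare [CD2, Section 1.4]. We do not study (1.2) outside $\mathcal C(L)$ with dimension-dependent constants. On $\mathbb R^d$ such estimates follow from [AHM].

### 1.5. Maximal regularity and functional calculus on domains

Let $H_0^\infty(\mathbf S_\vartheta)$ consist of the bounded holomorphic functions on $\mathbf S_\vartheta$ with power decay at $0$ and $\infty$. A *bounded $H^\infty(\mathbf S_\vartheta)$-calculus* for $L_p$ means that $\|F(L_p)\|\le C\|F\|_\infty$ for all such $F$. The infimum of the possible angles $\vartheta>\omega(L_p)$ is $\omega_{H^\infty}(L_p)$; see [Ha].

**Theorem 3.** *Let $L$ satisfy the standard assumptions and let $p\in\operatorname{int}\mathcal J(L)$. Then $L_p$ has a bounded $H^\infty$-calculus, and*
$$
\omega(L_p)\le\omega_{H^\infty}(L_p)\le\max\{\omega(L_2),\omega(L_p)\}<\pi/2.
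$$
*In particular, $L_p$ has parabolic maximal regularity.*

*If $\sup_t\|T_t\|_{r\to r}\le K$ and $p$ lies strictly between $2$ and $r$, then an angle less than $\pi/2$ and the bound of the calculus can be chosen depending only on $p,r,K,\lambda,\Lambda$.*

A calculus of angle less than $\pi/2$ forces $p\in\mathcal J(L)$. Thus only the endpoints remain undecided.

The earlier results are of two kinds.

- On arbitrary open sets, the calculus was obtained under $p$-ellipticity and its variants: see [CD3, Theorem 3], [P1, Theorem 5], [P2] and [MP]. These ranges lie inside $\mathcal C(L)$. The $p$-elliptic range is optimal for the class of operators as a whole [CD3], but not for a given operator.
- The full range $\operatorname{int}\mathcal J(L)$ was obtained on $\mathbb R^d$ in [BK, Au], and on sets with a Sobolev extension operator by Egert [Eg] and Bechtel [Be]. Those proofs use $L^p$–$L^2$ off-diagonal estimates, which can fail on general open sets.

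The gap between the two ranges is pointed out in [P1]. Theorem 3 closes it. The gap is real: take the Neumann realization of $-e^{i\phi}\partial_1^2-\Delta_{x'}$ on $\mathbb R\times\Omega'$, with $\Omega'$ arbitrary and $|\phi|<\pi/2$. Here $\mathcal J(L)=(1,\infty)$, whereas $p$-ellipticity requires $|1-2/p|<\cos\phi$. No analogue of Theorem 3 holds for general consistent analytic semigroups [Fa].

We note two further consequences.

1. If $L$ is self-adjoint, then $\omega_{H^\infty}(L_p)=\omega(L_p)$. This applies to the Neumann Laplacian on every open set. For comparison, [CD1] gives the upper bound $\arcsin|1-2/p|$, which is optimal over all symmetric contraction semigroups.
2. For $\kappa>0$, the operator $L+\kappa$ satisfies the standard assumptions with $U+\kappa$ in place of $U$. Hence, if $(T_t)$ extends to any $C_0$-semigroup on $L^r$, then maximal regularity on bounded time intervals holds in $L^p$ for all $p$ strictly between $2$ and $r$.

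### 1.6. Methods and organization of the paper

Section 2 collects properties of the form domains and of a model operator.

Section 3 derives an energy estimate of Stroock–Varopoulos type from contractivity, using the analytic family familiar from Riesz–Thorin interpolation.

Section 4 proves Theorem 1 and Proposition 2. We use the heat-flow method of [DV, CD2]. The weight $|v|^{2-q}$ and the splitting along $|u|^p=|v|^q$ come from the Nazarov–Treil Bellman function [NT]. We replace that function by a sum of bounded cut-offs, which need not be convex.

Section 5 contains the main new step for Theorem 3: uniform bounds for resolvents imply square-function bounds. Its model is the Burkholder–Rosenthal martingale inequality [Bu]. It also uses the classical ground-state inequality and the Agmon–Davies conjugation by weights [Da].

Section 6 completes the proof of Theorem 3 by comparison with the model operator, following an idea of Kalton, Kunstmann and Weis [KKW].

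## 2. Properties of the form domains

**Lemma 4.** *If $\mathscr V$ is of type (a), (b) or (c), then $\mathscr V\lhd\mathscr W$ for every $\mathscr W\subseteq H^1(\Omega)$. If $\mathscr V$ is of type (d), the same holds for $\mathscr W$ of type (a) or (d).*

*Proof.* We have $|\Phi(u,v)|\lesssim|u|$ and $|\nabla\Phi(u,v)|\lesssim|\nabla u|+|\nabla v|$. This settles type (b).

In the other cases, approximate $u$ in $H^1$ by functions $u_n$ from the class defining $\mathscr V$. For types (a) and (c), put $v_n=v$. For type (d), approximate $v$ by $v_n\in C_c^\infty(\mathbb R^d)$.

The function $\Phi(u_n,v_n)$ vanishes wherever $u_n$ does. It therefore belongs to $\mathscr V$, by mollification in cases (a) and (d). These functions are bounded in $H^1$ and converge to $\Phi(u,v)$ in $L^2$. The result follows because $\mathscr V$ is weakly closed. ∎

Since $|\Phi(u,v)|\lesssim|u|$, the relation $\mathscr V\lhd\mathscr W$ also gives $\Phi(u,v)\in\mathcal D$ when $u\in\mathcal D^N$. In particular, $\mathcal D$ is stable under Lipschitz maps of several variables that vanish at the origin. For scalar $\rho$ we use the product rule
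$$
D(\rho u)=\rho Du+u\otimes\nabla\rho,
$$
where the last term has zero potential component.

Let $L_0$ be the self-adjoint operator of the form $\|Du\|_2^2$ on $\mathcal D$. It acts componentwise on vector functions. Put
$$
G_t=(I+tL_0)^{-1},\qquad \psi(\zeta)=\frac{\zeta}{(1+\zeta)^2},\qquad Q_t=\psi(tL_0)=G_t-G_t^2.
$$
Normal contractions preserve $\mathcal D$ and do not increase $|Du|$. By the Beurling–Deny criteria [Da, Chapter 1], $e^{-tL_0}$ and $G_t$ are positive and contractive on every $L^s$, $1\le s\le\infty$. We need two classical consequences.

First, the Hopf–Dunford–Schwartz theorem [DS, Section VIII.7] says that the maximal function of the means $s^{-1}\int_0^se^{-tL_0}dt$ is of weak type $(1,1)$, with an absolute constant. Each $G_t$ is an average of these means. Hence, for every sequence $t_k>0$,
$$
\big|\{\sup\nolimits_k|G_{t_k}h|>\beta\}\big|\lesssim\beta^{-1}\|h\|_1.\tag{2.1}
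$$

Second, Cowling's theorem [Co] gives $\|F(L_0)\|_{p\to p}\le C_p\|F\|_\infty$ for $F\in H_0^\infty(\mathbf S_{\pi/2})$ and $1<p<\infty$. This bound extends to $\mathbb C^m$-valued functions by the Marcinkiewicz–Zygmund theorem. Apply it to finite sums $\sum_k\pm\psi(\tau2^{-k}\zeta)$. The Khintchine–Kahane inequality then gives
$$
\Big\|\Big(\sum_{k\in\mathbb Z}|Q_{\tau2^{-k}}f|^2\Big)^{1/2}\Big\|_p\lesssim_p\|f\|_p,\qquad\tau>0.\tag{2.2}
$$

## 3. $L^p$ contractivity and the energy estimate

**Proposition 5.** *Let $r\in\mathcal C(L)\setminus\{2\}$, $0<\theta<1$, and $1/p=(1-\theta)/2+\theta/r$. For $f\in L^2\cap L^p$ and $u=T_tf$,*
$$
\iint_{\{u\ne0\}}|u|^{p-2}|Du|^2\le\frac4{p(1-\theta)\lambda}\|f\|_p^p.
$$

*Proof.* By analyticity, $T_tf\in\operatorname{Dom}(L)\cap\operatorname{Dom}(L_p)$, and
$$
-\frac d{dt}\|T_tf\|_p^p=p\operatorname{Re}\langle L_pu,|u|^{p-2}u\rangle .
$$
It therefore suffices to prove, for a fixed $u\in\mathcal D^m\cap\operatorname{Dom}(L_p)$, that
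$$
\operatorname{Re}\langle L_pu,|u|^{p-2}u\rangle\ge\frac{(1-\theta)\lambda}4\int_{\{u\ne0\}}|u|^{p-2}|Du|^2.\tag{3.1}
$$

For $s>0$, let $Y_s=(I-R_s)/s=LR_s$. Since $R_s$ is contractive on $L^r$, we have $\operatorname{Re}\langle Y_sv,|v|^{r-2}v\rangle\ge0$ for $v\in L^r$. For $v\in L^2$,
$$
\operatorname{Re}\langle Y_sv,v\rangle=\operatorname{Re}\mathfrak a(R_sv,R_sv)+s\|Y_sv\|_2^2\ge\lambda\|DR_sv\|_2^2.
$$

Set $\gamma(z)=p\big((1-z)/2+z/r\big)$. With the value $0$ on $\{u=0\}$, define
$$
u_z=|u|^{\gamma(z)-1}u,\qquad u_z^\sharp=|u|^{p-\gamma(\bar z)-1}u,\qquad F(z)=\langle Y_su_z,u_z^\sharp\rangle.
$$
If $u$ is a simple function, $F$ is entire and bounded on $0\le\operatorname{Re}z\le1$. Moreover:

- $u_z^\sharp=u_z$ on $\operatorname{Re}z=0$;
- $u_z^\sharp=|u_z|^{r-2}u_z$ on $\operatorname{Re}z=1$, so $\operatorname{Re}F\ge0$ there;
- $F(\theta)=\langle Y_su,|u|^{p-2}u\rangle$.

The Poisson formula for the strip gives
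$$
\operatorname{Re}\langle Y_su,|u|^{p-2}u\rangle\ge\int_{\mathbb R}\operatorname{Re}\langle Y_su_{iy},u_{iy}\rangle P(y)\,dy,
$$
where $P$ is positive and even, with $\int P=1-\theta$. By dominated convergence, this inequality extends to all $u\in L^p$.

Now let $s\to0$. We have $Y_su\to L_pu$ in $L^p$ and $R_su_{iy}\to u_{iy}$ in $L^2$. The functional $\|D\cdot\|_2^2$, extended by $+\infty$ outside $\mathcal D^m$, is lower semicontinuous on $L^2$. Fatou's lemma gives
$$
\operatorname{Re}\langle L_pu,|u|^{p-2}u\rangle\ge\lambda\int_{\mathbb R}\|Du_{iy}\|_2^2P(y)\,dy.\tag{3.2}
$$
In particular, $u_{iy}\in\mathcal D^m$ for almost every $y$.

Write $\gamma(iy)=p/2+i\kappa$, where $\kappa$ is a real multiple of $y$. On each set $\{1/n<|u|<n\}$, the function $u_{iy}$ agrees with a smooth Lipschitz function of $u$. The chain rule therefore holds almost everywhere on $\{u\ne0\}$:
$$
|Du_{iy}|=|u|^{p/2-1}\Big|Du+\Big(\frac p2-1+i\kappa\Big)\frac u{|u|}\otimes\nabla|u|\Big|.
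$$
Since $\operatorname{Re}\langle\nabla u,(u/|u|)\otimes\nabla|u|\rangle=|\nabla|u||^2\le|Du|^2$, we obtain
$$
\frac{|Du_{iy}|^2+|Du_{-iy}|^2}2
=|u|^{p-2}\Big(|Du|^2+\Big(\frac{p^2}4-1+\kappa^2\Big)|\nabla|u||^2\Big)
\ge\frac14|u|^{p-2}|Du|^2.
$$
As $P$ is even, (3.2) implies (3.1). ∎

## 4. Proof of the bilinear embedding

In Sections 4.1 and 4.2, write $u=e^{-tL}f$ and $v=e^{-tM}g$.

### 4.1. An estimate at one level

The next lemma uses only the $L^2$ theory.

**Lemma 6.** *Let $\mathscr V,\mathscr W$ be compatible and $f,g\in L^2$. For all $\alpha,\beta>0$,*
$$
\frac1{\alpha^2}\iint_{\{|u|\le\alpha,\ |v|\ge2\beta\}}|D_Lu|^2
\lesssim_{\lambda,\Lambda}|\{|g|>\beta\}|
+\frac1{\alpha^2}\iint_{\{\alpha<|u|<2\alpha\}}|D_Lu|^2
+\frac1{\beta^2}\iint_{\{\beta<|v|<2\beta\}}|D_Mv|^2.
$$

*Proof.* By homogeneity, assume $\alpha=\beta=1$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
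$$
\varphi=1-\chi,\qquad H(s)=2\int_0^s\chi(\sigma)^2\sigma\,d\sigma,\qquad k(s)=\frac{2\varphi(s)\varphi'(s)}s,
$$
and consider the flow
$$
\mathcal E(t)=\int_\Omega H(|u|)\varphi(|v|)^2.
$$
The integrand is a smooth function of $(u,v)$ with bounded second derivatives, and it vanishes near the origin. Hence $\mathcal E$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. Also $\mathcal E\ge0$ and $\mathcal E(0)\le4|\{|g|>1\}|$.

Let $\rho=\chi(|u|)\varphi(|v|)$ and $y=H(|u|)k(|v|)v$. By compatibility, $\rho u$ and $\rho^2u$ belong to the form domain of $L$, and $y$ belongs to that of $M$. Denoting the form of $M$ by $\mathfrak b$, we get
$$
-\mathcal E'(t)=2\operatorname{Re}\mathfrak a(u,\rho^2u)+\operatorname{Re}\mathfrak b(v,y).
$$

Set
$$
X=\rho|D_Lu|,\qquad X_1=1_{\{1<|u|<2\}}|D_Lu|,\qquad X_2=1_{\{1<|v|<2\}}|D_Mv|,\qquad Z=u\otimes\nabla\rho.
$$
Then $|Z|\lesssim X_1+X_2$, and
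$$
\mathfrak a(u,\rho^2u)=\int_\Omega\big\langle\mathbf A(D_L(\rho u)-Z),\,D_L(\rho u)+Z\big\rangle.
$$
Apply (1.1) to $\rho u$ and use Young's inequality:
$$
\operatorname{Re}\mathfrak a(u,\rho^2u)\ge\frac\lambda2\|D_L(\rho u)\|_2^2-C\|Z\|_2^2
\ge\frac\lambda4\|X\|_2^2-C\big(\|X_1\|_2^2+\|X_2\|_2^2\big).
$$

Next, $|H'|\le4\chi$ and $|k(s)|s\lesssim\varphi(s)$. Therefore $|D_My|\lesssim1_{\{1<|v|<2\}}(|D_Mv|+X)$, which gives
$$
|\mathfrak b(v,y)|\le C\int_\Omega X_2(X_2+X)\le\frac\lambda4\|X\|_2^2+C'\|X_2\|_2^2.
$$
Altogether,
$$
\frac\lambda4\|X\|_2^2\le-\mathcal E'(t)+C\big(\|X_1\|_2^2+\|X_2\|_2^2\big).
$$
Integrate in $t$, and note that $\rho=1$ on $\{|u|\le1,\ |v|\ge2\}$. ∎

### 4.2. Proof of Theorem 1

For $p=2$, use the Cauchy–Schwarz inequality and $2\lambda\iint|D_Lu|^2\le\|f\|_2^2$. By symmetry, we may now assume $p>2$. Proposition 5 gives
$$
I:=\iint|u|^{p-2}|D_Lu|^2+\iint_{\{v\ne0\}}|v|^{q-2}|D_Mv|^2\lesssim\|f\|_p^p+\|g\|_q^q.
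$$

For $j\in\mathbb Z$, let $\alpha_j=2^{j/p}$ and $\beta_j=2^{j/q}$. Apply Lemma 6 with $\alpha_j,\beta_j$, multiply by $2^j=\alpha_j^p=\beta_j^q$, and sum over $j$. The intervals $(\alpha_j,2\alpha_j)$ have overlap at most $p+1$, and the same is true of $(\beta_j,2\beta_j)$. Also $\sum_j2^j|\{|g|^q>2^j\}|\le2\|g\|_q^q$. Hence
$$
\sum_j\alpha_j^{p-2}\iint_{\{|u|\le\alpha_j,\ |v|\ge2\beta_j\}}|D_Lu|^2\lesssim\|g\|_q^q+I.\tag{4.1}
$$

At a point where $v\ne0$, let $j$ be the largest integer with $2\beta_j\le|v|$. Then
$$
|v|^{2-q}\lesssim\beta_j^{2-q}=\alpha_j^{p-2}.
$$
If $|u|\le\alpha_j$, the point is counted in the $j$th term of (4.1). Otherwise $|v|^{2-q}\lesssim|u|^{p-2}$. It follows that
$$
\iint|v|^{2-q}|D_Lu|^2\lesssim\|g\|_q^q+I.
$$

We have $D_Mv=0$ almost everywhere on $\{v=0\}$. Elsewhere,
$$
2|D_Lu||D_Mv|\le|v|^{2-q}|D_Lu|^2+|v|^{q-2}|D_Mv|^2.
$$
Thus the left side of (1.2) is at most $C(\|f\|_p^p+\|g\|_q^q)$. Replace $(f,g)$ by $(sf,g/s)$ and optimize in $s>0$. ∎

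### 4.3. Proof of Proposition 2

Let $\mathscr V^{(n)}$ consist of the functions in $H^1(\Omega^n)$ for which almost every section in each variable $x_i\in\Omega$ belongs to $\mathscr V$. This space is closed, contains $H_0^1(\Omega^n)$, and is admissible, as one checks on sections.

Put $U^{(n)}(x)=\sum_iU(x_i)$, and let $D_i$ denote $D$ acting in $x_i$. Define $L^{(n)}$ by the form
$$
\sum_i\int_{\Omega^n}\langle\mathbf A(x_i)D_iu,D_iv\rangle.
$$
The vector $(D_iu)_i$ depends linearly on $D^{(n)}u$ at each point and has the same norm. So this form is of the required type, and Fubini's theorem gives (1.1) with the same constants.

On tensor products of elements of $\operatorname{Dom}(L)$, the operator $L^{(n)}$ acts as the sum of the copies of $L$. Its semigroup is therefore $T_t^{\otimes n}$, and $\mathcal C(L)\subseteq\mathcal C(L^{(n)})$. Theorem 1 and duality give the first inclusion.

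For the second, note that $\frac d{dt}\langle T_{2t}f,g\rangle=-2\mathfrak a(T_tf,T_t^*g)$. Thus (1.2) for $(L,L^*)$ implies
$$
|\langle T_tf,g\rangle|\le(1+2\Lambda C)\|f\|_p\|g\|_q.
$$
If $p\in\mathcal B(L)$, apply this to $L^{(n)}$, $f^{\otimes n}$ and $g^{\otimes n}$. Taking $n$th roots and letting $n\to\infty$ gives $p\in\mathcal C(L)$. ∎

### 4.4. Compatibility cannot be omitted

In polar coordinates, let $\Sigma=\{0<\varrho<1,\ 0<\phi<3\pi/2\}\subset\mathbb R^2$. Put
$$
\Omega_n=\Sigma\cap\{2^{-n-1}<\varrho<2^{-n}\},\qquad\Omega=\bigcup_{n\ge0}\Omega_n.
$$
Take $L=-\Delta$ with $\mathscr V=H^1_\emptyset(\Omega)=H^1(\Sigma)$ and $U=0$. Take $M=-\Delta+1$ with $\mathscr W=H^1(\Omega)$ and $U=1$. Both semigroups are contractive on every $L^p$.

Choose $\kappa>0$ with $J_{2/3}'(\kappa)=0$, where $J_{2/3}$ is the Bessel function. Then $f=J_{2/3}(\kappa\varrho)\cos(2\phi/3)$ is a bounded eigenfunction of $L$, with $|\nabla f|\sim\varrho^{-1/3}$ near the origin. The function $g=1_{\Omega_n}$ is an eigenfunction of $M$ with eigenvalue $1$.

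For large $n$, the left side of (1.2) is comparable to $2^{-5n/3}$, while $\|g\|_q\sim2^{-2n/q}$. So (1.2) fails for $p>6$. This pair of spaces is formally admitted in [P1], but is excluded by Assumption BE.

## 5. Square-function estimates for resolvents

Write $\|u\|_{(t)}^2=\|u\|_2^2+t\|Du\|_2^2$.

### 5.1. Weights given by the model resolvent

**Lemma 7.** *Let $0\le h\in L^2\cap L^\infty$, $w=G_th$ and $\varepsilon>0$. For $u\in\mathcal D^m$,*
$$
\int_\Omega\frac h{w+\varepsilon}|u|^2+\frac t2\int_\Omega\frac{|\nabla w|^2}{(w+\varepsilon)^2}|u|^2\le2\|u\|_{(t)}^2.\tag{5.1}
$$
*Moreover, multiplication by any real power of $w+\varepsilon$ preserves $\mathcal D^m$.*

*Proof.* The functions $w$ and $\phi=\min(|u|,n)$ are bounded, nonnegative and in $\mathcal D$. Hence $\phi^2/(w+\varepsilon)\in\mathcal D$. Test the equation $w+tL_0w=h$ with this function. With $\Xi=\phi\nabla w/(w+\varepsilon)$, we obtain
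$$
\int\frac{h\phi^2}{w+\varepsilon}
=\int\frac{w}{w+\varepsilon}(1+tU)\phi^2+t\int\big(2\nabla\phi\cdot\Xi-|\Xi|^2\big).
$$
Use $2\nabla\phi\cdot\Xi\le2|\nabla\phi|^2+|\Xi|^2/2$ and $\|\phi\|_{(t)}\le\|u\|_{(t)}$. Letting $n\to\infty$ proves (5.1).

Let $\rho$ be a power of $w+\varepsilon$, and put $u_n=u\min(1,n/|u|)$. By admissibility, $\rho u_n\in\mathcal D^m$. By (5.1), these functions are bounded in $\mathcal D^m$. They converge to $\rho u$ in $L^2$, so $\rho u\in\mathcal D^m$. ∎

**Lemma 8.** *Suppose $|z|=t>0$ and $R_z$ exists, with $\|R_z\|_{2\to2}\le K$. There are $C>0$ and $\alpha\in(0,1]$, depending only on $K,\lambda,\Lambda$, with the following properties.*

1. *$\|R_zf\|_{(t)}+\|R_z^*f\|_{(t)}\le C\|f\|_2$.*
2. *If $|O|<\infty$, $w=G_t1_O$ and $\varepsilon>0$, then $\|1_{O\cap\{w\le\varepsilon\}}R_z\|_{2\to2}\le C\varepsilon^{1/2}$.*
3. *If $w=G_th$ with $0\le h\in L^2\cap L^\infty$, and $0<a\le b$, then*
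$$
\|1_{\{w\ge b\}}R_z1_{\{w\le a\}}\|_{2\to2}\le C(a/b)^\alpha.
$$

*Proof.* For $u=R_zf$ we have $z\mathfrak a(u,u)=\langle f-u,u\rangle$. Hence $\lambda t\|Du\|_2^2\le K(1+K)\|f\|_2^2$. The same argument applies to the adjoint, proving (1). Assertion (2) follows from (1) and the first term of (5.1).

For (3), we first prove an a priori estimate. Given $y\in\mathcal D^m$, define
$$
\ell_y(v)=\langle y,v\rangle+z\mathfrak a(y,v),
$$
and let $\|\ell_y\|$ be its norm with respect to $\|\cdot\|_{(t)}$. Since $\ell_y(R_z^*y)=\|y\|_2^2$, assertion (1) gives $\|y\|_2\le C\|\ell_y\|$. Also
$$
\lambda t\|Dy\|_2^2\le|\ell_y(y)|+\|y\|_2^2.
$$
Consequently,
$$
\|y\|_{(t)}\le C_1\|\ell_y\|,\qquad C_1=C_1(K,\lambda,\Lambda).\tag{5.2}
$$

Let $\rho=(w+a)^\alpha$ and $\xi=\nabla\rho/\rho$, with $0<\alpha\le1$. By (5.1),
$$
\sqrt t\,\|v\otimes\xi\|_2\le2\alpha\|v\|_{(t)},\qquad v\in\mathcal D^m.
$$
Put $y=\rho R_zf$, and test the equation for $R_zf$ with $\rho v$. This gives
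$$
\langle y,v\rangle+z\int_\Omega\langle\mathbf A(Dy-y\otimes\xi),Dv+v\otimes\xi\rangle=\langle\rho f,v\rangle.
$$
Therefore $\|\ell_y\|\le\|\rho f\|_2+8\Lambda\alpha\|y\|_{(t)}$. Choose $\alpha$ so that $16\Lambda C_1\alpha\le1$. Then (5.2) yields
$$
\|\rho R_zf\|_2\le2C_1\|\rho f\|_2.
$$
Finally, $\rho\ge b^\alpha$ on $\{w\ge b\}$, and $\rho\le(2a)^\alpha$ on $\{w\le a\}$. ∎

### 5.2. The stopping-time argument

**Proposition 9.** *Let $2<p<r<\infty$, $\tau>0$, and $|z_k|=t_k=\tau2^{-k}$ for $k\in\mathbb Z$. Suppose the operators $S_k=R_{z_k}$ have norm at most $K$ on both $L^2$ and $L^r$. Then*
$$
\Big\|\Big(\sum_k|S_kf_k|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p,
$$
*where $C$ depends only on $p,r,K,\lambda,\Lambda$.*

*Proof.* We may restrict all indices $k,l$ to a finite interval of integers. Write $\mathbf f=(\sum_k|f_k|^2)^{1/2}$, and define $\sigma$ and $\theta$ by
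$$
\frac1\sigma=\frac12-\frac1p,\qquad\frac1p=\frac\theta2+\frac{1-\theta}r.
$$
We shall prove that, for every set $O$ of finite measure,
$$
\sum_k\|1_OS_kf_k\|_2^2\lesssim|O|^{2/\sigma}\|\mathbf f\|_p^2.\tag{5.3}
$$
Taking $O$ inside a level set of $(\sum_k|S_kf_k|^2)^{1/2}$ gives weak type $(p,p)$. Since $p\in(2,r)$ is arbitrary, Marcinkiewicz interpolation then proves the proposition.

*Step 1: decomposition.* Put $w_k=G_{t_k}1_O$, so that $0\le w_k\le1$, and let $e_k=t_k\|Dw_k\|_2^2$. For $x\ge0$ we have $\sum_kt_kx(1+t_kx)^{-2}\le4$. The spectral theorem therefore gives
$$
\sum_ke_k\le4|O|.\tag{5.4}
$$

For $j\ge0$, set $\beta_j=2^{-j-1}$ and
$$
O_{k,j}=O\cap\{\beta_j<w_k\le2\beta_j\},\qquad N_j=\{\max\nolimits_kw_k>\beta_j/2\}.
$$
By Lemma 8(2) and (2.1),
$$
\|1_{O_{k,j}}S_k\|_{2\to2}\lesssim2^{-j/2},\qquad|N_j|\lesssim2^j|O|.\tag{5.5}
$$
Lemma 8(2) also shows that $1_{O\cap\{w_k=0\}}S_k=0$. Hence the left side of (5.3) is at most $2\sum_j(\mathrm I_j+\mathrm{II}_j)$, where
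$$
\mathrm I_j=\sum_k\|1_{O_{k,j}}S_k1_{N_j}f_k\|_2^2,\qquad
\mathrm{II}_j=\sum_k\|1_{O_{k,j}}S_k1_{N_j^c}f_k\|_2^2.
$$
By (5.5) and Hölder's inequality,
$$
\mathrm I_j\lesssim2^{-j}|N_j|^{2/\sigma}\|\mathbf f\|_p^2\lesssim2^{-2j/p}|O|^{2/\sigma}\|\mathbf f\|_p^2.
$$
This is summable in $j$.

*Step 2: first passage.* Fix $j$. Let $A_l$ be the set of $x\in O$ for which $l$ is the first index with $w_l(x)>\beta_j$. These sets are disjoint, and $O_{k,j}\subseteq\bigcup_{l\le k}A_l$.

For $k=l+n$ with $n\ge0$, put
$$
X_{l,n}=1_{O_{k,j}\cap A_l}\,S_k\,1_{N_j^c}.
$$
We claim that, for some $\delta=\delta(p,r,K,\lambda,\Lambda)>0$,
$$
\|X_{l,n}\|_{p\to2}\lesssim2^{-\delta(j+n)}(|A_l|+e_l)^{1/\sigma}.\tag{5.6}
$$

First interpolate (5.5) with the $L^r$ bound. Then apply Hölder's inequality on $A_l$. This gives
$$
\|X_{l,n}\|_{p\to2}\lesssim2^{-j\theta/2}|A_l|^{1/\sigma}.\tag{5.7}
$$

*Step 3: decay in $n$.* Define
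$$
\phi=\min\{1,(2w_l/\beta_j-1)_+\}\in\mathcal D.
$$
Then $\phi=1$ on $A_l$, $\phi=0$ outside $N_j$, and $|D\phi|\le2\beta_j^{-1}|Dw_l|$.

Let $\tilde w=G_{t_k}\phi$. By the spectral theorem and $t_k=2^{-n}t_l$,
$$
\|\tilde w-\phi\|_2^2\le t_k\|D\phi\|_2^2\lesssim4^j2^{-n}e_l.
$$
Put $\eta=2^{-1-n/4}$ and $E=\{|\tilde w-\phi|>\eta\}$. Chebyshev's inequality gives
$$
|E|\lesssim4^j2^{-n/2}e_l.
$$

We have $\tilde w\ge1/2$ on $A_l\setminus E$, and $\tilde w\le\eta$ on $N_j^c\setminus E$. By Lemma 8(3), the operator $1_{E^c}X_{l,n}1_{E^c}$ has norm $O(2^{-n\alpha/4})$ on $L^2$. Interpolating with $L^r$ and using Hölder's inequality on $A_l$, we get
$$
\|1_{E^c}X_{l,n}1_{E^c}\|_{p\to2}\lesssim2^{-n\alpha\theta/4}|A_l|^{1/\sigma}.
$$

The two remaining pieces satisfy
$$
\|1_EX_{l,n}\|_{p\to2}\le|E|^{1/\sigma}\|S_k\|_{p\to p},\qquad
\|1_{E^c}X_{l,n}1_E\|_{p\to2}\le\|S_k\|_{2\to2}|E|^{1/\sigma}.
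$$
Since $\sigma>2$, it follows that
$$
\|X_{l,n}\|_{p\to2}\lesssim2^{j-\epsilon n}(|A_l|+e_l)^{1/\sigma},\qquad
\epsilon=\min\Big\{\frac{\alpha\theta}4,\frac1{2\sigma}\Big\}.\tag{5.8}
$$
Take the geometric mean of (5.8) and (5.7), with weights $\theta/8$ and $1-\theta/8$. The resulting power of $2^j$ is at most $-\theta/8$, and the power of $2^n$ is $-\epsilon\theta/8$. This proves (5.6).

*Step 4: summation.* The sets $A_l$ are disjoint and $2/\sigma+2/p=1$. Thus (5.6) and Hölder's inequality in $l$ give
$$
\begin{aligned}
\mathrm{II}_j&=\sum_{n\ge0}\sum_l\|X_{l,n}f_{l+n}\|_2^2\\
&\lesssim\sum_{n\ge0}2^{-2\delta(j+n)}\Big(\sum_l(|A_l|+e_l)\Big)^{2/\sigma}\Big(\sum_k\|f_k\|_p^p\Big)^{2/p}.
\end{aligned}
$$
By (5.4), $\sum_l(|A_l|+e_l)\le5|O|$. Since $p\ge2$, we also have $\sum_k\|f_k\|_p^p\le\|\mathbf f\|_p^p$. Hence
$$
\mathrm{II}_j\lesssim2^{-2\delta j}|O|^{2/\sigma}\|\mathbf f\|_p^2.
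$$
Summing in $j$ proves (5.3). ∎

## 6. Maximal regularity and functional calculus: proof of Theorem 3

The case $p=2$ is classical [Ha, Chapter 7]. Replacing $L$ by $L^*$ if necessary, assume $p>2$. Let $\omega=\max\{\omega(L_2),\omega(L_p)\}$, and fix
$$
\omega<\nu'<\nu<\vartheta\le\pi/2.
$$
We prove that $L_p$ has a bounded $H^\infty(\mathbf S_\vartheta)$-calculus.

### 6.1. Resolvent bounds beyond $p$

Choose $\gamma\in(\pi/2-\nu',\pi/2-\omega)$ and $r_0\in\mathcal J(L)$ with $r_0>p$. The operators $T_z$ are uniformly bounded on $L^2$ and $L^p$ for $|\arg z|\le\gamma$. They are uniformly bounded on $L^{r_0}$ for $z>0$.

By Stein interpolation, they are uniformly bounded on $L^r$ for $|\arg z|\le\pi/2-\nu'$, provided $r>p$ is close enough to $p$. Taking Laplace transforms along rays, we obtain $K_1$ such that
$$
\|R_z\|_{2\to2},\ \|R_z\|_{r\to r}\le K_1,\qquad|\arg z|\le\pi-\nu.\tag{6.1}
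$$

Under the quantitative hypothesis of the theorem, interpolate instead with the sector of $L^2$-contractivity. This gives (6.1) at an exponent between $p$ and the given $r$, with $\nu<\pi/2$ and $K_1$ depending only on $p,r,K,\lambda,\Lambda$.

The rest of the proof uses only (1.1) and (6.1).

### 6.2. Square functions for $L$ and $L^*$

Let $\Psi_t=\psi(tL)=R_t-R_t^2$ and $t_k=\tau2^{-k}$. We claim that, uniformly in $\tau>0$,
$$
\Big\|\Big(\sum_k|\Psi_{t_k}f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,\qquad
\Big\|\Big(\sum_k|\Psi_{t_k}^*g|^2\Big)^{1/2}\Big\|_q\lesssim\|g\|_q.\tag{6.2}
$$

For $f,g\in L^2$ and $s,t>0$, there are two expressions for the same pairing:
$$
\langle\Psi_tQ_sf,g\rangle
=t\,\mathfrak a\big(Q_sf,(R_t^*)^2g\big)
=s\int_\Omega\langle DG_s^2f,D\Psi_t^*g\rangle.
$$
Apply Lemma 8(1) to $L$ and to $L_0$ in each expression. This gives
$$
\|\Psi_tQ_s\|_{2\to2}\lesssim\min\{t/s,s/t\}^{1/2}.\tag{6.3}
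$$
The same estimate holds with $\Psi_t^*$ in place of $\Psi_t$.

Fix $p_1\in(p,r)$. Proposition 9, applied to $L$ and to $L_0$, shows that the diagonal operator $(\Psi_{t_k}Q_{st_k})_k$ is bounded on $L^{p_1}(\ell^2)$, uniformly in $s$ and $\tau$. By (6.3), its norm on $L^2(\ell^2)$ is $O(\min\{s,1/s\}^{1/2})$. By interpolation, its norm on $L^p(\ell^2)$ is $O(\min\{s,1/s\}^{\delta'})$ for some $\delta'>0$.

The spectral theorem gives
$$
f=\Pi f+6\int_0^\infty Q_s^2f\,\frac{ds}s,
$$
where $\Pi$ is the orthogonal projection onto $\ker L_0$. Since $D\Pi f=0$, we have $\Psi_t\Pi f=0$. Therefore
$$
\Psi_{t_k}f=6\int_0^\infty(\Psi_{t_k}Q_{st_k})\,Q_{st_k}f\,\frac{ds}s.
$$
Minkowski's inequality and (2.2) prove the first estimate in (6.2).

By duality, $(\Psi_{t_k}^*)_k$ and $(Q_{st_k})_k$ are uniformly bounded on $L^{p_1'}(\ell^2)$, where $p_1'$ is conjugate to $p_1$. The same argument then proves the second estimate.

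### 6.3. Conclusion

Let $F\in H_0^\infty(\mathbf S_\vartheta)$. The Cauchy formula reads
$$
F(L)\Psi_t=\frac1{2\pi i}\int_{\partial\mathbf S_\nu}F(\zeta/t)\,\psi(\zeta)\,R_{-t/\zeta}\,\frac{d\zeta}\zeta.
$$
For each fixed $\zeta\in\partial\mathbf S_\nu\setminus\{0\}$, the points $z_k=-t_k/\zeta$ satisfy the hypotheses of Proposition 9, by (6.1). The function $\psi$ is integrable on $\partial\mathbf S_\nu$ against $|d\zeta/\zeta|$. Hence
$$
\big\|(F(L)\Psi_{t_k})_k\big\|_{L^p(\ell^2)\to L^p(\ell^2)}\lesssim\|F\|_\infty.\tag{6.4}
$$

We have $\int_0^\infty\psi(t\zeta)^3\,dt/t=1/30$ for $\zeta\in\mathbf S_\vartheta$. Fubini's theorem in the Cauchy integral therefore gives, for $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$,
$$
\langle F(L)f,g\rangle
=30\int_1^2\sum_{k\in\mathbb Z}\big\langle(F(L)\Psi_{t_k})\Psi_{t_k}f,\Psi_{t_k}^*g\big\rangle\frac{d\tau}\tau,
\qquad t_k=\tau2^{-k}.
$$
By Hölder's inequality, (6.4) and (6.2),
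$$
|\langle F(L)f,g\rangle|\lesssim\|F\|_\infty\|f\|_p\|g\|_q.
$$
The operators $F(L)$ and $F(L_p)$ agree on $L^2\cap L^p$. Since $\vartheta$ can be taken arbitrarily close to $\omega$, this proves $\omega_{H^\infty}(L_p)\le\omega$. The inequality $\omega(L_p)\le\omega_{H^\infty}(L_p)$ holds by definition.

Finally, a sectorial operator on $L^p$, $1<p<\infty$, with $H^\infty$-angle less than $\pi/2$ has parabolic maximal regularity. This is the standard consequence of the Dore–Venni theorem; see [CD3, Section 7]. ∎
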